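# Exact short-time rates for first passage on SLE curves, and a pinning transition at κ = 8/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study early first passage along chordal SLE$_\kappa$, $0<\kappa<8$, in its natural parametrization. Earlier work gives scaling exponents, and tail bounds with unmatched constants. We prove that the Laplace transform of the passage time to height $r$ equals $e^{-mr}$ up to powers of $r$. For the semicircle of radius $r$ it equals $e^{-m_\circ r+o(r)}$. The two constants agree for $\kappa\le 8/3$. For $8/3<\kappa<6$ we prove that $m_\circ<m$ and that early exits occur next to the wall. These constants determine the short-time first passage rate and the far tail of the displacement for subordinated SLE and for fractional Brownian time SLE.

## I. Introduction

Transport along a crack, a front or a polymer is usually anomalous: the mean square displacement (MSD) grows as $t^\nu$ with $\nu\ne1$ [1]. The first passage time (FPT) to distance $r$ defines a second exponent through $\tau_r\propto r^\beta$. These exponents describe a typical particle. They do not say how likely an early arrival is, or where it occurs.

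For critical planar curves the FPT problem was studied numerically by Zoia, Kantor and Kardar [2], using the Schramm Loewner evolution (SLE). Ghasemi Nezhadhaghighi, Rajabpour and Rouhani [3] introduced the subordinated and fractional Brownian time versions of natural parametrized SLE, called NS-SLE and NF-SLE. On curves of dimension $d$ their simulations gave $\nu=2\alpha/d$, $\beta=d/\alpha$ for the first process and $\nu=2H/d$, $\beta=d/H$ for the second.

Natural length has since been identified with Minkowski content [4,5], and all its moments are finite [6]. Tail bounds for loop-erased random walk were proved in [7]. The sharpest short-time result is due to Holden and Yuan [8]. For two-sided whole-plane SLE they bound the probability of reaching distance $r$ by time $t$ between two functions $\exp(-c\,r^{d/(d-1)}t^{-1/(d-1)})$ with different constants $c$. For long times Zhan [9], building on [10], found the optimal tail exponent $2/(2-d)$, again with unmatched constants. To our knowledge no limiting constant has been obtained in either tail.

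The aim of this work is to establish the short-time constant for the half-plane geometry of [2,3], and to show that the wall can change it. We borrow subadditivity from the theory of self-avoiding walks [11], the iteration of one-step estimates from [8], and conformal restriction from [12]. The main new step transfers a nearly optimal fast curve from one rough domain to any other at polynomial cost.

Section II states the results and derives their consequences for NF-SLE and NS-SLE. Section III proves the main theorem, and Section IV concludes. Three appendices contain the technical estimates.

## II. First passage time along fractal interfaces

### A. First passage statistics in natural length

Let $\gamma$ be chordal SLE$_\kappa$ from $0$ to $\infty$ in the upper half-plane $\mathbb H$, with hulls $K_t$ and Loewner maps
$$\partial_tg_t=\frac2{g_t-W_t},\qquad W_t=\sqrt\kappa B_t .$$
Fix $0<\kappa<8$, and put $d=1+\kappa/8$ and $v(z)=\sin\arg z$. Constants $c,C>0$ may change from line to line. We use the following known facts.

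* **(S1)** The $d$-dimensional Minkowski content of $\gamma[0,t]$ is a measure $\mu_t$ on $\mathbb H$ whose mass is continuous and strictly increasing in $t$. Content is additive along the curve, and a conformal map $F$ multiplies it by $|F'|^d$ [4,5,13].
* **(S2)** $\mathbb E\mu_\infty$ has density $G(z)=c\,(\operatorname{Im}z)^{d-2}v(z)^{8/\kappa-1}$ [5].
* **(S3)** $\mathbb P(\operatorname{dist}(z,\gamma)\le\epsilon|z|)\le C\epsilon^{2-d}$ for $z\in\overline{\mathbb H}\setminus\{0\}$. The content of a bounded set has all moments [6].
* **(S4)** With positive probability $\gamma$ stays in a given neighbourhood of a given simple path from $0$ into $\mathbb H$ until it comes close to the end of that path [14].

Let $\Gamma$ be the curve parametrized by content (N-SLE). Let $T_r$ be its hitting time of the line $\operatorname{Im}z=r$, and $L_r$ its hitting time of the semicircle $|z|=r$.

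**Theorem 1.** There are constants $0<m_\circ\le m<\infty$, depending only on $\kappa$, with the following properties.

(a) For $r\ge2$,
$$r^{-C}e^{-mr}\le\mathbb Ee^{-T_r}\le r^Ce^{-mr}.\tag1$$

(b) $\lim_{r\to\infty}r^{-1}\log\mathbb Ee^{-L_r}=-m_\circ$.

(c) If $\kappa\le8/3$, then $m_\circ=m$ and (1) also holds for $L_r$.

(d) If $8/3<\kappa<6$, then $m_\circ<m$. Conditionally on $L_r\le t$, we have $v(\Gamma(L_r))\to0$ in probability as $r^d/t\to\infty$.

Now let $Y_t$ be an independent clock. Put $X_t=\Gamma(Y_t)$ and $\tau_r=\inf\{t:|X_t|\ge r\}$. The three clocks we consider are listed in Table I.

| Process | $Y_t$ | $\beta$ | $\mathbb E\tau_r$ | $I(x)$ |
|---|---|---|---|---|
| N-SLE | $t$ | $d$ | finite | $(d-1)(m_\circ x/d)^{d/(d-1)}$ |
| NF-SLE | $\lvert B^H_t\rvert$ | $d/H$ | finite | $(d-\frac12)(m_\circ x/d)^{2d/(2d-1)}$ |
| NS-SLE | $S^\alpha_t$ | $d/\alpha$ | infinite | $(\beta-1)(m_\circ x/\beta)^{\beta/(\beta-1)}$ |

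*Table I. $B^H$ is standard fractional Brownian motion and $S^\alpha$ is the inverse $\alpha$-stable subordinator, with $0<H,\alpha<1$.*

**Theorem 2.** In each case $\mathbb E|X_t|^2=Ct^{2/\beta}$, $\tau_r$ has the law of $r^\beta\tau_1$, and its mean is finite or infinite as shown in Table I. As $x=r/t^{1/\beta}\to\infty$,
$$-\log\mathbb P(\tau_r\le t)\sim-\log\mathbb P(|X_t|\ge r)\sim I(x).\tag2$$
The same holds for $\operatorname{Im}X_t$ in place of $|X_t|$ in (2) and in the definition of $\tau_r$, with $m$ in place of $m_\circ$.

We derive Theorem 2 here from Theorem 1 and Lemma 3 below. The two geometries are treated identically. The scaling statements follow from self-similarity, and the MSD is finite by (2).

De Bruijn's Tauberian theorem [15, Thm. 4.12.9] says the following for $\beta>1$. If $-\log\mathbb Ee^{-\lambda\tau}\sim k\lambda^{1/\beta}$ as $\lambda\to\infty$, then
$$-\log\mathbb P(\tau\le t)\sim(\beta-1)(k/\beta)^{\beta/(\beta-1)}t^{-1/(\beta-1)},\qquad t\to0.\tag3$$
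By scaling, $\mathbb Ee^{-\lambda L_r}=\mathbb E\exp(-L_{r\lambda^{1/d}})$. So (3) gives the FPT statement for N-SLE. The mean is finite by (S3).

For the displacement, apply Lemma 3 at time $L_{(1+\epsilon)r}$, together with Markov's inequality:
$$(1-Ce^{-c_0\epsilon r})\,\mathbb P(L_{(1+\epsilon)r}\le1)\le\mathbb P(|\Gamma(1)|\ge r)\le\mathbb P(L_r\le1).$$
Thus $|\Gamma(1)|$ and $\Gamma^*=\sup_{[0,1]}|\Gamma|$ have the same logarithmic tail.

### B. Two sided diffusion

Suppose independent nonnegative variables have logarithmic tails $ku^p$ and $k'u^{p'}$. Then their product has logarithmic tail
$$\min_u\,[ku^p+k'(x/u)^{p'}].\tag4$$
One bound uses a single rectangle in the plane of the two variables. The other uses a cover by $O(\log x)$ rectangles whose successive corners have ratio $1+\epsilon$.

Let $B^*=\sup_{[0,1]}|B^H|$. By scaling, the two probabilities in (2) are the tails at $x$ of $(B^*)^{1/d}\Gamma^*$ and $|B^H_1|^{1/d}|\Gamma(1)|$. Both $B^*$ and $|B^H_1|$ have the Gaussian logarithmic tail $u^2/2$. Hence both rates equal
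$$\min_u\Big[\tfrac12u^2+(d-1)(m_\circ x/d)^{d/(d-1)}u^{-1/(d-1)}\Big].$$
The minimizer satisfies $u^{2d-1}=(m_\circ x/d)^d$, which gives the second row of Table I.

Also, $\tau_r$ has the law of $L_r^{1/H}$ times the independent exit time of $B^H$ from $(-1,1)$. That exit time has an exponential tail [16], so $\mathbb E\tau_r<\infty$ by (S3).

### C. Diffusion with waiting times

Let $S^\alpha$ be the inverse of the subordinator $U$ with $\mathbb Ee^{-\lambda U(u)}=e^{-u\lambda^\alpha}$. Then $\tau_r=U(L_r)$ almost surely, and
$$\mathbb Ee^{-\lambda\tau_r}=\mathbb E\exp(-L_{r\lambda^{\alpha/d}}).$$
Equation (3) gives the third row of Table I. It also shows that $S_1^\alpha$ has a power-law logarithmic tail. By (4), $(S^\alpha_1)^{1/d}\Gamma^*$ and $(S^\alpha_1)^{1/d}|\Gamma(1)|$ therefore have the same logarithmic tail, which proves (2).

Since $\mathbb EU(1)=\infty$, the mean FPT is infinite, as is usual for fractional kinetics [2]. The law $r^{d/\alpha}$ of [3] therefore holds for quantiles and for $(\mathbb E\tau_r^p)^{1/p}$ with $0<p<\alpha$, but not for the mean.

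## III. First passage time and Schramm Loewner evolution

### A. Natural parametrized SLE in rough domains

For a conformal map $F:\mathbb H\to D$, the curve $F\circ\gamma$ has length $\ell_F(t)=\int|F'|^d\,d\mu_t$. Write $\delta(z)=\operatorname{Im}z\,|F'(z)|$ and call $z_0=F(0)$ the *tip*. The *weight* of an event is its expectation with the factor $e^{-\text{length}}$. A target that is never reached has weight zero.

Call $F$ *admissible* if two conditions hold:

* It extends continuously to $\overline{\mathbb H}\cup\{\infty\}$ as a map into the sphere, with $z_0$ finite and $F(\infty)=\infty$.
* $D$ contains an open sector of angle $\pi/4$ with vertex $z_0$, whose rays are images of curves from $0$ to $\infty$.

Appendix A proves the next two lemmas.

**Lemma 3.** There are $c_0\in(0,1]$ and $C_0$ such that, for every admissible $F$, the weight of reaching distance $s$ from the tip is at most $C_0e^{-c_0s}$.

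**Lemma 4.** Let $e_R$ be the exit time of $\gamma$ from $B(0,R)$. The variables $\ell_F(e_R)/\delta(iR)^d$ and $\operatorname{diam}F(\gamma[0,e_R])/\delta(iR)$ are tight, uniformly in $R$ and in admissible $F$.

A *state* is a map $F$ together with a direction $\theta$. We require that $F$ is finite and continuous on $\overline{\mathbb H}$, that $F(\infty)=\infty$, and that $F^{-1}(z_0)=\{0\}$. The *level* of a point is $\varphi(z)=\operatorname{Re}(e^{-i\theta}(z-z_0))$. We use two classes.

* In a *bulk state*, $D\supset\{\varphi>0\}$.
* In a *wall state*, $\theta\in[0,\pi/2]$, the domain $D$ is $\mathbb H$ minus a bounded set, and $D\supset\mathbb H\cap\{\varphi>0\}$.

States are admissible. Let $\sigma_r$ be the first time the curve reaches level $r$. Put $T_r=\ell_F(\sigma_r)$ and $Z_F(r)=\mathbb Ee^{-T_r}$. The identity map with $\theta=\pi/2$ is a bulk state and gives the $T_r$ of Theorem 1.

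At time $\sigma_r$ the curve is at an interior point visited for the first time. (For wall states, the foot of the level line is avoided by (S3).) So $F\circ g_{\sigma_r}^{-1}(\cdot+W_{\sigma_r})$ is again a state of the same class.

Let $a(r)$ and $\underline a(r)$ be the supremum and infimum of $Z_F(r)$ over bulk states. Let $a_\circ(r)$ be the supremum over wall states. By the Markov property, $a$ and $a_\circ$ are submultiplicative and $\underline a$ is supermultiplicative. Define
$$m=-\lim r^{-1}\log a(r),\qquad m_\circ=-\lim r^{-1}\log a_\circ(r).$$
Then
$$\underline a(r)\le e^{-mr}\le a(r),\qquad e^{-m_\circ r}\le a_\circ(r).\tag5$$
Lemma 3 gives $m,m_\circ\ge c_0$.

We will use the following *turning argument* several times. A path that starts on a ray of the sector and circles the tip must leave $D$ before returning to that ray, because $\partial D$ joins the tip to infinity. It leaves through $F((-\infty,0))$ if it turns counterclockwise, and through $F((0,\infty))$ if it turns clockwise.

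To see that $m$ and $m_\circ$ are finite, take a bulk state and the point $\zeta=F^{-1}(z_0+2e^{i\theta})$. Rescale $\mathbb H$ so that $|\zeta|=1$. The turning argument gives harmonic measure at least $c$ to each half-line, so $v(\zeta)\ge c$. By Koebe's theorems $\delta(2i)\le C$, and a disc $B(\zeta,c)$ is mapped beyond level 1. By (S4) and compactness, $\gamma$ enters this disc before $e_2$ with probability at least $c$. Lemma 4 now gives $\underline a(1)>0$. Both constants are therefore finite.

### B. Passage to a line

Fix $0<\epsilon\le c_0/8$. Call an integer $n$ a *record* if it maximizes $a(j)e^{(m+\epsilon)j}$ over the integers $0\le j\le n$. By (5) there are infinitely many records.

For a record $n$, choose a state $F_1$ with $Z_{F_1}(n)\ge a(n)/2$. Let $Q$ be the probability measure proportional to $e^{-T_n}\mathbb P$ for this state. Since $a(n-j)\le a(n)e^{(m+\epsilon)j}$, every event $A$ determined by time $\sigma_j$, $j\le n$, satisfies
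$$Q(A)\le2e^{(m+\epsilon)j}\,\mathbb E[e^{-T_j};A].\tag6$$
The same definitions apply to wall states, with $a_\circ$ and $m_\circ$.

**Proposition 5 (transfer).** There are constants $\eta,C>0$ for which the following holds at all large records $n$.

In the bulk class, put the tip of $F_1$ at $0$. Let $F_2$ be any bulk state with tip $0$ whose direction is within $\eta/2$ of that of $F_1$. In the wall class, assume that the tip of $F_1$ is $iy_0$ with $y_0\le y_*$, and let $F_2$ be the identity.

Then there are an event $\mathcal G$ with $Q(\mathcal G)\ge0.8$ and a conformal map $\Theta$ with these properties.

(i) On $\mathcal G$, the curve of $F_1$ up to $\sigma_n$ stays above level $-C$. The map $\Theta$ takes it to an initial segment of a curve for $F_2$, moving each point by at most $C$.

(ii) For every event $A\subset\mathcal G$ determined by time $\sigma_n$, the weight of $\Theta A$ under $F_2$ is at least $n^{-C}a(n)Q(A)$. In the wall class $a_\circ$ replaces $a$.

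The constants depend only on $\kappa,\epsilon,y_*$.

The proof is in Appendix C.

*Proof of Theorem 1(a).* Proposition 5 gives
$$\underline a(n-C)\ge n^{-C}a(n)\tag7$$
at all large records. With (5), this shows that $a(n)\le(n+2)^Ce^{-mn}$ at every record. For an arbitrary integer $k$, let $n$ be the last record not exceeding $k$. Then
$$e^{\epsilon k}\le a(k)e^{(m+\epsilon)k}\le a(n)e^{(m+\epsilon)n}\le(k+2)^Ce^{\epsilon n}.\tag8$$
Hence $a(k)\le(k+2)^Ce^{-mk}$ and $n\ge k-C\log(k+2)$. Records are thus at most logarithmically far apart, so (5), (7) and monotonicity give $\underline a(r)\ge r^{-C}e^{-mr}$. This proves (1), uniformly over bulk states. ∎

### C. Passage to the semicircle

The identity with $\theta=\pi/2$ is also a wall state, so $m_\circ\le m$. A point on the right half of the semicircle has level at least $r-1$ in one of $O(r)$ fixed directions in $[0,\pi/2]$. By reflection symmetry,
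$$\mathbb Ee^{-T_r}\le\mathbb Ee^{-L_r}\le Cr\,a_\circ(r-1),\tag9$$
where $T_r$ is as in Theorem 1.

We next show that a distant wall has little effect. For each $\epsilon>0$ there are an integer $j>1/\epsilon$ and a height $y_*$ such that
$$Z_F(j)\le e^{-(m-\epsilon)j}\quad\text{for all wall states with }\operatorname{Im}z_0>y_*.\tag{10}$$
If $\theta=\pi/2$, the state is a bulk state and $Z_F(j)\le a(j)$. Otherwise $\hat D=D\cup\{\varphi>0\}$ is the domain of a bulk state $\hat F$. The map $\Phi=\hat F^{-1}\circ F$ is real on $(-\infty,x)$, where $F(x)$ is the foot of the line $\varphi=0$.

Suppose the curve stays within distance $s$ of $z_0$. Then any path joining $\gamma$ to $[x,\infty)$ has an image that crosses the annulus $s<|z-z_0|<y_*$. If $\gamma$ reached $|z|=x/2$, these paths would have modulus at least $c$. So $\gamma\subset B(0,x/2)$ once $y_*/s$ is large.

Lemma 6 of Appendix B, with $x_\pm=\pm x$, now bounds the density between the two laws by a constant depending only on $\kappa$. Using Lemma 3 for the curves that go further,
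$$Z_F(j)\le Ca(j)+C_0e^{-c_0s}.$$
Choosing $j$, then $s$, then $y_*$ proves (10).

*Proof of Theorem 1(b).* If $m_\circ=m$, use (9) and part (a). Otherwise take $\epsilon\le\min(c_0/8,(m-m_\circ)/3)$. At a large wall record, (6) with the sure event gives
$$Z_{F_1}(j)\ge\tfrac12e^{-(m_\circ+\epsilon)j}>e^{-(m-\epsilon)j}.$$
By (10), the tip of $F_1$ has height at most $y_*$. After a horizontal translation Proposition 5 applies, and
$$\mathbb Ee^{-L_{n-C}}\ge n^{-C}a_\circ(n)\ge n^{-C}e^{-m_\circ n}.$$
Since $a_\circ(n)=e^{-m_\circ n+o(n)}$, the argument of (8) shows that the last record below $k$ is $k-o(k)$. Monotonicity and (9) finish the proof. ∎

### D. The pinning transition

Put
$$b=\frac{6-\kappa}{2\kappa},\qquad\mathbf c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.$$
Let $\hat{\mathbb P}$ be the law of SLE in $\hat D=\mathbb C\setminus(-\infty,1]$, started from the upper side of $0$. The map $\Phi(z)=1+i\sqrt{z-1}$ uniformizes $\hat D$. Until the curve hits $[1,\infty)$, Appendix B gives
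$$\frac{d\mathbb P}{d\hat{\mathbb P}}=\Big(\frac{h_t'(W_t)}{\Phi'(0)}\Big)^{-b}e^{\mathbf c\mathcal L_t/2}.\tag{11}$$
Here $h_t=\hat g_t\circ\Phi\circ g_t^{-1}$, where $\hat g_t$ are the Loewner maps of $\Phi\circ\gamma$. The quantity $\mathcal L_t\ge0$ is the Brownian loop measure of the loops in $\hat D$ that meet both $K_t$ and $[1,\infty)$. The exponential factor is a critical Casimir interaction with the wall (compare [17]). It is attractive when $\mathbf c>0$.

*Proof of Theorem 1(c).* Here $b>0$, $\mathbf c\le0$, and the curve never hits $[1,\infty)$. Stop it at radius $r$, with $r$ large. Julia's inequality for self-maps of $\mathbb H$ gives
$$h_t'(W_t)\ge\frac{\operatorname{Im}z\,\operatorname{Im}h_t(z)}{|z-W_t|^2}.$$
Take $z=g_t(10ir)$. A Loewner map lowers imaginary parts by at most the height of its hull, so $\operatorname{Im}z\ge9r$ and $\operatorname{Im}h_t(z)\ge\sqrt r$. Also $|z-W_t|\le Cr$. Thus (11) is at most $r^C$.

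For each $\theta\in[0,\pi/2]$, the curve in $\hat D$ is in a bulk state when it reaches level 2. The union bound used in (9) gives $\mathbb Ee^{-L_r}\le r^Ca(r-3)$. Now apply (9) and the uniform form of (1). ∎

*Proof of Theorem 1(d).* Here $b,\mathbf c>0$. We keep the curve at distance of order $w$ from the wall. This gains order $1/w$ per unit distance in (11), and we show that it costs less. Take a large bulk record $n$, and set
$$w=n^{3/5},\qquad n'=n-5w^2/n.$$

*Step 1: the optimal curve is narrow.* Give $F_1$ direction $0$. Transfer it to the slit plane $\mathbb C\setminus(-\infty,0]$, which is a bulk state for every direction in $[-\pi/2,\pi/2]$. The transferred curve reaches level $n_1=\lfloor n-C\rfloor$.

Suppose the original curve leaves the strip $|\operatorname{Im}z|\le w$. Then the transferred curve does one of two things for some integer $0\le j\le n_1$.

* It moves a distance $w/3$ from its position at $\sigma_j$, before $\sigma_{j+1}$ if $j<n_1$. By Lemma 3 this has weight at most $a(j)\,C_0e^{-c_0w/3}\,a((n_1-j-1)^+)$.
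* It has $|\operatorname{Im}z|\ge w/2$ at time $\sigma_j$. It has then reached level $j+w^2/(10n)$ in one of the directions $\pm w/(2n)$. This has weight at most $2a(j+w^2/(10n))\,a(n_1-j)$.

By the uniform form of (1), the total weight is at most $n^Ce^{-mn-cn^{1/5}}$. Proposition 5(ii) shows that, for large $n$, the original curve stays in the strip with $Q$-probability at least $0.7$.

*Step 2: steering.* Rotate $F_1$ by $\pm2w/n$ and transfer it to an arbitrary bulk state with tip $0$ and direction $0$. For either sign, the following event has weight at least $n^{-C}e^{-mn}$: the curve reaches $\operatorname{Re}z=n'$ within the rectangle $[-w,n']\times[-4w,4w]$, and arrives with $\pm\operatorname{Im}z\ge0$. Indeed, the rotation displaces the far end sideways by about $2w$, and reduces its real part by at most $4w^2/n$. We call this event a *block*.

*Step 3: concatenation.* By (S4), with positive $\hat{\mathbb P}$-weight the curve stays in a fixed bounded set, avoids $[1,\infty)$, and first reaches $\operatorname{Re}z=2$ near height $9w$. Append $k$ blocks, each steered towards height $9w$. All blocks stay at heights in $[w,17w]$, and the curve reaches $\operatorname{Re}z=r:=2+kn'$. This event has $\hat{\mathbb P}$-weight at least $c_n(n^{-C}e^{-mn})^k$.

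Place $\lfloor(r-2)/(100w)\rfloor$ disjoint squares of side $100w$ between $\operatorname{Re}z=2$ and $\operatorname{Re}z=r$, centred on the real axis. A loop in such a square that visits both $\operatorname{Im}z<0$ and $\operatorname{Im}z>17w$ meets the curve and the wall. By scale invariance these loops have a fixed positive mass in each square. So $\mathcal L_t\ge cr/w$ for large $r$.

To bound $h_t'(W_t)$, start a Brownian motion at $3r+3ri$. With probability at least $c_nr^{-C}$ it reaches the vicinity of the tip through the region $\operatorname{Re}z>r$, and then circles the tip clockwise at distance between 1 and 2. By the turning argument it exits on the right side of the hull. Hence $g_t(1)-W_t\ge c_nr^{-C}$. Koebe's quarter theorem gives
$$h_t'(W_t)\le4\,\frac{\hat g_t(1)-h_t(W_t)}{g_t(1)-W_t}\le C_nr^C.$$

Insert these bounds in (11) and let $k\to\infty$. We obtain
$$m_\circ\le\frac{mn+C\log n}{n'}-\frac{c\,\mathbf c}{w}\le m+Cn^{-4/5}-c\,\mathbf c\,n^{-3/5}.$$
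For large $n$ this proves $m_\circ<m$.

*Step 4: the exit point.* Fix $\theta_0\in(0,\pi/2)$ and $\epsilon<m-m_\circ$, and take $j,y_*$ from (10). Consider the identity state with a direction $\theta\in[\theta_0,\pi/2]$.

Let $i\le r$ be the last multiple of $j$ for which the curve has height at most $y_*$ at time $\sigma_i$. Its modulus at that time is at least $(i-y_*)/\cos\theta_0$. Applying (10) to the later stretches gives
$$Z_{\rm id}(r)\le C\sum_i\mathbb E\exp\big(-L_{(i-y_*)^+/\cos\theta_0}\big)\,e^{-(m-\epsilon)(r-i)}.$$
By part (b), this decays at a rate strictly greater than $m_\circ$. Summing over $O(r)$ directions and reflecting, exits with argument in $[\theta_0,\pi-\theta_0]$ have weight at most $Ce^{-m'r}$ for some $m'>m_\circ$.

Scaling and the exponential Chebyshev inequality bound the probability of such an exit by time $t$ by $C\exp[-(d-1)(m'x/d)^{d/(d-1)}]$, where $x=r/t^{1/d}$. By (3) this is negligible compared with $\mathbb P(L_r\le t)$. ∎

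## IV. Conclusion

The short-time FPT laws and displacement tails of N-SLE, NF-SLE and NS-SLE are governed by two constants, $m$ for a line and $m_\circ$ for a semicircle. Their ratio does not depend on the normalization of length. It equals one for $\kappa\le8/3$, and it differs from one for $8/3<\kappa<6$, where the central charge is positive. In the latter range the earliest exits occur next to the wall. Among the curves simulated in [3], the loop-erased walk ($\kappa=2$) and the harmonic explorer ($\kappa=4$) have scaling limits on opposite sides of this transition.

We have no closed formula for either constant. Parts (a) and (b) of Theorem 1 hold for $6\le\kappa<8$, but we have not decided whether $m_\circ=m$ there. Our results concern the continuum curve, and we make no claim about the corresponding limits on a lattice.

## Appendix A

We prove Lemmas 3 and 4. We use the Koebe, Beurling and Gehring–Hayman theorems [18,19]. Beurling's estimate says that Brownian motion in $D$, started at $F(z)$, travels a distance $\lambda\delta(z)$ before exiting with probability at most $C\lambda^{-1/2}$. The Gehring–Hayman theorem says that a hyperbolic geodesic has diameter at most $C$ times that of any path with the same endpoints.

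Let $F$ be admissible. Brownian motion from $iy$ meets any curve from $0$ to $\infty$ with probability at least $1/2$. By Beurling's estimate, $F(iy)$ is therefore joined in $D$ to each ray of the sector by a path of diameter at most $C\delta(iy)$. Using two rays at angle $\pi/8$ gives $|F(iy)-z_0|\le C\delta(iy)$. The Gehring–Hayman and Koebe theorems then give
$$\operatorname{diam}F([0,iy])\le C\delta(iy),\qquad\delta(z)\le2|F(z)-z_0|.\tag{A1}$$

**A covering.** Say that $\zeta$ has *generation* $n$ if $2^{-n-1}<v(\zeta)\le2^{-n}$. Suppose $|w-z_0|\ge4\rho$. We claim that there is a set $\mathcal Z\subset\mathbb H\cap F^{-1}(\bar B(w,2\rho))$ with two properties.

* It has at most $C(n+1)^4$ points of generation $n$.
* For every $z\in\overline{\mathbb H}$ with $|F(z)-w|\le\rho$, some $\zeta\in\mathcal Z$ lies in the same component of $F^{-1}(\bar B(w,3\rho))$ as $z$ and satisfies $|z-\zeta|\le C\operatorname{Im}\zeta$ and $|\zeta|\le2|z|$.

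To prove this, follow the circular arc from $z$ towards $i|z|$, stopping if its image reaches $\partial B(w,2\rho)$. If the arc reaches $i|z|$, then $\delta(i|z|)\ge c\rho$ by (A1). Otherwise its image has length at least $\rho$, while its part in each generation has bounded hyperbolic length. In both cases it contains a point $\zeta'$, of some generation $n$, with
$$\delta(\zeta')\ge c\rho/(n+1)^2,\qquad F(\zeta')\in\bar B(w,2\rho).$$
Among all generation-$n$ points with these two properties, choose a maximal set whose images are $c\rho/(100(n+1)^2)$ apart. It has at most $C(n+1)^4$ points. By Koebe's theorem one of them lies within $\frac12\operatorname{Im}\zeta'$ of $\zeta'$, and the segment joining the two images lies in $D\cap\bar B(w,2\rho)$. Since $|z-\zeta'|\le\frac\pi2\operatorname{Im}\zeta'$, the claim follows.

Let $E_\zeta$ be the event that $\gamma$ meets $\bar B(\zeta,C\operatorname{Im}\zeta)$. For $\zeta$ of generation $n$, (S3) gives
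$$\mathbb P(E_\zeta)\le C2^{-n(2-d)}.\tag{A2}$$

**Proof of Lemma 3.** We may assume that $s$ is large. Cover the circle $|z-z_0|=s$ by $O(s)$ unit discs $B(w,1)$ centred on it. Fix $w$, take the covering with $\rho=1$, and fix $\zeta\in\mathcal Z$.

One ray $F(\mathcal R)$ of the sector is at distance greater than $k_0=\lfloor s/10\rfloor$ from $w$. For $3\le k\le k_0$, let $\Xi_k$ be the component of $F^{-1}(\bar B(w,k))$ containing $\zeta$, and let $t_k$ be its hitting time by $\gamma$. We show that, given the past at $t_k$, the weight of reaching $\Xi_{k-1}$ is at most $1-c$.

The set $\gamma[0,t_k]\cup\mathcal R$ contains no point of $\Xi_k$ with $|F-w|<k$. Therefore
$$\text{every continuum joining }\Xi_{k-1}\text{ to }\gamma[0,t_k]\cup\mathcal R\text{ has an image of diameter}\ge1.\tag{A3}$$
If $\Xi_{k-1}$ has been swallowed, it is never reached. Otherwise put $f=g_{t_k}^{-1}(\cdot+W_{t_k})$ and $\Xi'=f^{-1}(\Xi_{k-1})$, and let $y=\operatorname{dist}(0,\Xi')$. If $\operatorname{diam}\Xi'\le\epsilon_0y$ for a small constant $\epsilon_0$, then (S3) bounds the hitting probability by $1/2$.

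In the remaining case, Brownian motion from $iy$, stopped on $\mathbb R$, meets $\Xi'$ with probability at least $c$. Its image under $f$ meets $\gamma[0,t_k]\cup\mathcal R$ with probability at least $1/2$. Indeed, a path avoiding this set can exit only on the side of $\mathcal R$ where it started, and each half-line has harmonic measure $1/2$ from $iy$.

By Beurling's estimate, we can choose one path of each kind whose image under $F\circ f$ has diameter at most $Cy|(F\circ f)'(iy)|$. Then (A3) gives $y|(F\circ f)'(iy)|\ge c$.

By (S1), (S4) and scaling, with probability at least $c$ the new SLE collects content $cy^d$ in $B(iy/4,y/8)$ before leaving $B(0,y/2)$. By Koebe's theorem this adds length at least $c$ before $\Xi'$ is reached. This proves the one-step bound.

Iterating, the weight of reaching $\Xi_3$ is at most $Ce^{-cs}$. On reaching $\bar B(w,1)$ the curve has reached $\Xi_3$ and realized $E_\zeta$ for some $\zeta\in\mathcal Z$. By Cauchy–Schwarz and (A2), the weight of reaching $\bar B(w,1)$ is at most
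$$Ce^{-cs/2}\sum_n(n+1)^42^{-n(2-d)/2}.$$
Summing over the $O(s)$ discs proves the lemma. ∎

**Proof of Lemma 4.** Normalize $R=1$, $\delta(i)=1$ and $z_0=0$. Koebe's theorems and (A1) give
$$c\,v(z)^2\delta(i|z|)\le|F(z)|\le C\,v(z)^{-2}\delta(i|z|),\tag{A4}$$
and $\delta(iu)\le C$ for $u\le2$.

Cover the circle of radius $L$ by a bounded number of discs of radius $L/4$, and apply the covering to each. The points $\zeta$ needed for $\gamma[0,e_1]$ have $|\zeta|\le2$ and $|F(\zeta)|\ge L/2$. By (A4) they have $v(\zeta)\le CL^{-1/2}$, so their generation tends to infinity with $L$. Summing (A2) shows that the diameter is tight.

It remains to bound the expected length inside $B(0,L)$. Let $I_k=\{u:2^k\le\delta(iu)<2^{k+1}\}$. Points $u\in I_k$ with successive ratios at least 3 give disjoint discs $B(iu,u/2)$. Their images contain disjoint discs of radius $2^k/8$ inside $B(0,C2^k)$. Hence $\int_{I_k}du/u\le C$.

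Let $A_j=\{z:2^j\le|F(z)|<2^{j+1}\}$. If $z\in A_j$ and $|z|\in I_k$, then (A4) gives $v(z)\le C2^{-|j-k|/2}$. Since $G^{2/(2-d)}=c|z|^{-2}v^{16/\kappa-2}$ and $\kappa<8$,
$$\int_{A_j}G^{2/(2-d)}\le C\sum_k2^{-|j-k|(8/\kappa-1)}\le C.$$
Hölder's inequality now gives
$$\int_{A_j}|F'|^dG\le C\,(\operatorname{Area}F(A_j))^{d/2}\le C2^{jd}.$$
By (S2), the expected length in $B(0,L)$ is at most $CL^d$. Together with the diameter bound this proves the lemma. ∎

## Appendix B

Let $\Phi:\mathbb H\to\mathbb H$ be univalent. Assume that it extends with real values to an interval $(x_-,x_+)\ni0$, with $\Phi(0)=0$. We allow $x_+=\infty$. Let $\hat g_t$ be the Loewner maps of $\Phi\circ\gamma$, and put $h_t=\hat g_t\circ\Phi\circ g_t^{-1}$. Let $\hat{\mathbb P}$ be the law under which $\Phi\circ\gamma$ is a time-changed SLE.

Before $\gamma$ hits $\mathbb R\setminus(x_-,x_+)$, the restriction martingale [12; 18, Sec. 4.6] and Girsanov's theorem give
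$$N_t:=\frac{d\hat{\mathbb P}}{d\mathbb P}=\Big(\frac{h_t'(W_t)}{\Phi'(0)}\Big)^b\exp\Big(-\frac{\mathbf c}6\int_0^t\mathcal Sh_s(W_s)\,ds\Big),$$
where $\mathcal S$ is the Schwarzian derivative. Moreover, $\frac13\int_0^t\mathcal Sh_s(W_s)\,ds$ is the Brownian loop measure of the loops in $\mathbb H$ that meet both $\Phi(K_t)$ and $\mathbb H\setminus\Phi(\mathbb H)$ [20,13]. This gives (11).

**Lemma 6.** Suppose that $K_t$ and the finite endpoints $x_\pm$ lie in $\bar B(0,R)$. Suppose that, for each finite endpoint, the real interval between $K_t$ and that endpoint has a $g_t$-image of length at least $\epsilon R$. Then $|\log N_t|\le C\log(2/\epsilon)$, with $C$ depending only on $\kappa$.

*Proof.* We omit the terms with subscript $+$ if $x_+=\infty$. Let $g_t(u_\pm)$ be the midpoints of the image intervals. On the real line,
$$\log g_t'(u)=-\int_0^t\frac{2\,ds}{(g_s(u)-W_s)^2}.$$
So $g_t'\le1$, and $g_t'$ increases with distance from the hull. It follows that $g_t'(u_\pm)\ge\epsilon/2$ and $|x_\pm-u_\pm|\ge\epsilon R/2$. With $\rho_s=\min_\pm|g_s(u_\pm)-W_s|$, we get
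$$\int_0^t\rho_s^{-2}ds\le\log(2/\epsilon).\tag{B1}$$

By reflection, $h_s$ is univalent on the plane slit along $\mathbb R\setminus(g_s(x_-),g_s(x_+))$. This domain contains $B(W_s,\rho_s)$. The Kraus–Nehari bound $|\mathcal Sh_s(W_s)|\le6\rho_s^{-2}$ and (B1) control the exponential factor of $N_t$.

For the other factor, Koebe's quarter theorem gives
$$|h_s(g_s(u_-))-h_s(W_s)|\ge\tfrac14h_s'(W_s)\rho_s.$$
The image chain has capacity speed $h_s'(W_s)^2$, so $|\log\hat g_t'(\Phi(u_-))|\le32\int_0^t\rho_s^{-2}ds$. Therefore
$$\frac{h_t'(g_t(u_-))}{\Phi'(u_-)}=\frac{\hat g_t'(\Phi(u_-))}{g_t'(u_-)}$$
has logarithm $O(\log(2/\epsilon))$.

Finally, $g_t(u_-)$ and $W_t$ are within $CR$ of each other and at least $\epsilon R/2$ from the slits of $h_t$. The same is true of $u_-$ and $0$ for $\Phi$. Koebe distortion along a chain of $O(\log(2/\epsilon))$ discs compares the derivatives at each pair of points. ∎

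## Appendix C

We prove Proposition 5, writing $a,m$ for either class. Let $\theta$ be the direction of $F_1$.

**Step 1: confinement.** Put $\Lambda=(m+2)/c_0$. For a constant $\Delta$, impose the following conditions at every integer $j$ for which the times involved do not exceed $\sigma_n$.

1. $T_j\le\Delta+(m+2)j$.
2. Up to $\sigma_j$, the curve stays within $\Delta+\Lambda j$ of the tip.
3. Between $\sigma_j$ and $\sigma_{j+1}$, it stays within $\Delta+j/2$ of its position at $\sigma_j$.

By (6) and Lemma 3, the first two fail with $Q$-probability at most $Ce^{-c_0\Delta-j}$. Since $a(j)\le Ce^{-(m-\epsilon)j}$, the third fails with $Q$-probability at most
$$2e^{(m+\epsilon)(j+1)}a(j)\,C_0e^{-c_0(\Delta+j/2)}\le Ce^{-c_0\Delta-c_0j/4}.$$
Fix $\Delta$ so that all the conditions hold with $Q$-probability at least $0.9$.

A point visited between $\sigma_j$ and $\sigma_{j+1}$ then has level at least $j/2-\Delta$, and distance at most $\Delta+\Lambda(j+1)$ from the tip. Define the small angle $\eta$ by $\sin2\eta=1/(3\Lambda)$. For a large constant $M_1$, the curve lies in
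$$B(0,M_1/4)\cup\mathcal C,\qquad\mathcal C=\{|\arg z-\theta|\le\pi/2-2\eta\}.$$

**Step 2: a common wedge.** Let $V=\{|\arg z-\theta|<\pi/2-\eta\}$, intersected with $\mathbb H$ in the wall class. Its opening $\omega$ lies in $[\pi/4,\pi)$. Let $p:\mathbb H\to V$ be the power map.

Take $M_2\gg M_1$. For $i=1,2$, remove from $D_i=F_i(\mathbb H)$ the part $|z|\ge M_i$ of each side of $V$ that is not on the wall. For large $M_1$, these *cuts* and the set $V\cap\{|z|\ge M_i/4\}$ lie in $D_i$. The remaining domain $U_i$ is simply connected. Let $\Psi_i:V\to U_i$ be conformal, sending $0$ to the tip and $\infty$ to the end of $U_i$ that lies in $V$.

By reflection, $p^{-1}\circ\Psi_i^{-1}\circ p$ extends to a univalent function on $\{|z|>M_i^{\pi/\omega}\}$ that omits $0$. Normalize it to be asymptotic to $z$. The distortion theorem for exterior maps gives, for $z\in V$ with $|z|\ge CM_i$,
$$\Psi_i^{\pm1}(z)=z+O(M_i),\qquad(\Psi_i^{\pm1})'(z)=1+O(M_i/|z|).\tag{C1}$$

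The map $\Phi_i=F_i^{-1}\circ\Psi_i\circ p$ sends $\mathbb H$ onto $\mathbb H$ minus one or two slits running to infinity. It sends an interval $(x_-^i,x_+^i)$ onto $\mathbb R$. We have $x_+^i=\infty$ when a side of $V$ is on the wall. The finite endpoints have modulus at most $CM_i^{\pi/\omega}$.

Put $\Theta=\Psi_2\circ\Psi_1^{-1}$. We compare the curves in $D_1$ and $D_2$ through the reference curve $\xi=\Phi_1^{-1}\circ\gamma$.

**Step 3: densities.** Start a Brownian motion on the bisector of $V$ at radius $R_*\ge CM_i$. Consider the event that it does the following:

* It enters the corridor between $\mathcal C$ and a given cut, at radius comparable to $R_*$.
* It descends this corridor to radius $M_i/2$.
* It turns away from $\mathcal C$ around the origin, within $M_i/4<|z|<3M_i/4$.

This has probability at least $c(M_i/R_*)^C$, with constants depending only on $\eta$. By the turning argument, the path exits through $\partial D_i$ on the corresponding side of the tip.

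With $R_*=CM_i$, this shows that $|x_\pm^i|\ge cM_i^{\pi/\omega}$.

Next take $i=1$, and let $R_*$ be a large multiple of $M_1+j$. The Brownian path then avoids the confined curve up to $\sigma_j$. By conformal invariance of harmonic measure, Lemma 6 applies to $\Phi_1$ and $\xi$ with its parameter $\epsilon$ at least $(Cj)^{-C}$.

By (C1), $p\circ\xi$ lies in
$$B(0,C_1M_1)\cup\{|\arg z-\theta|\le\pi/2-3\eta/2\}$$
for some constant $C_1$. Choose $M_2$ so that $|p(x_\pm^2)|>4C_1M_1$. A Brownian motion in $V$ can descend the remaining corridor and exit through the side of $V$ at radius between $2C_1M_1$ and $3C_1M_1$. This again has probability at least $(Cj)^{-C}$, so Lemma 6 also applies to $\Phi_2$.

Consequently, on confined paths up to $\sigma_j$, $j\ge1$, three laws have mutual densities between $(Cj)^{-C}$ and $(Cj)^C$. They are the law of SLE in $D_1$, the law of the reference SLE, and the law of SLE in $D_2$, identified through the maps above.

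**Step 4: lengths.** Fix $J$ so large that, after $\sigma_J$, the confined curve lies where (C1) applies to both maps. Between $\sigma_j$ and $\sigma_{j+1}$, $j\ge J$, the map $\Theta$ moves points by at most $C$ and satisfies $|\Theta'|^d\le1+C/j$. By condition 1 and summation by parts, the image of the part after $\sigma_J$ has length at most
$$T_n+C\sum_{j=J}^{n-1}\frac{T_{j+1}-T_j}{j}\le T_n+C\log n.$$

It remains to control the initial part, where $\Theta$ may be rough. On confined paths, $\xi$ stays in a fixed disc $B(0,R)$ up to $\sigma_J$. The map $\Psi_2\circ p$ is admissible, since $V\subset U_2$, and it has $\delta(iR)\le C$ by (C1) and Koebe distortion.

Let $A_L$ be the event that the curve is confined up to $\sigma_J$, and that the image of this part has length or diameter greater than $L$. By Lemma 4, the reference probability of $A_L$ tends to zero as $L\to\infty$, uniformly in $F_1$ and $F_2$. Step 3 and (6), both used at the fixed level $J$, bound $Q(A_L)$ by a constant times this probability. Fix $L$ so that $Q(A_L)\le0.1$.

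Let $\mathcal G$ be the event of Step 1 with $A_L$ removed. Then $Q(\mathcal G)\ge0.8$ and (i) holds. On $\mathcal G$ the transferred curve has length at most $T_n+C\log n$. Step 3 with $j=n$, together with $Z_{F_1}(n)\ge a(n)/2$, gives (ii). ∎

## References

[1] R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).

[2] A. Zoia, Y. Kantor and M. Kardar, *First passage times and distances along critical curves*, arXiv:0705.1474.

[3] M. Ghasemi Nezhadhaghighi, M. A. Rajabpour and S. Rouhani, *First passage time processes and subordinated SLE*, arXiv:1102.2966.

[4] G. F. Lawler and S. Sheffield, Ann. Probab. **39**, 1896 (2011).

[5] G. F. Lawler and M. A. Rezaei, Ann. Probab. **43**, 1082 (2015).

[6] M. A. Rezaei and D. Zhan, *Higher moments of the natural parameterization for SLE curves*, Ann. Inst. H. Poincaré Probab. Stat. **53**, 182 (2017).

[7] M. T. Barlow and R. Masson, *Exponential tail bounds for loop-erased random walk in two dimensions*, arXiv:0910.5015.

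[8] N. Holden and Y. Yuan, *Regularity of the Schramm-Loewner evolution: up-to-constant variation and modulus of continuity*, arXiv:2211.15609.

[9] D. Zhan, *Exponential integrability of SLE Minkowski content*, arXiv:2611.34878.

[10] OpenAI, *An exact Hausdorff gauge for SLE* and *An explicit exact Hausdorff gauge for SLE*, preprints (2026), github.com/openai/math.

[11] N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993).

[12] G. F. Lawler, O. Schramm and W. Werner, J. Amer. Math. Soc. **16**, 917 (2003).

[13] D. Zhan, *SLE loop measures*, arXiv:1702.08026.

[14] J. Miller and H. Wu, Probab. Theory Relat. Fields **167**, 45 (2017).

[15] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[16] D. Monrad and H. Rootzén, Probab. Theory Relat. Fields **101**, 173 (1995).

[17] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986).

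[18] G. F. Lawler, *Conformally Invariant Processes in the Plane* (AMS, 2005).

[19] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992).

[20] G. F. Lawler and W. Werner, Probab. Theory Relat. Fields **128**, 565 (2004).
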